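# The Ribes–Zalesskii hierarchy is strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group has property RZₙ if every product of $n$ finitely generated subgroups is closed in the profinite topology. It is product separable if this holds for all $n$. We prove that the properties RZₙ are pairwise distinct. In fact, for every $n\ge2$ there is a finitely generated product separable group $Q$ such that $Q\times\mathbb Z$ has RZₙ but not RZₙ₊₁. For $n=2$, one can take $Q$ to be a closed hyperbolic 3-manifold group. We also show that Sol-manifold groups have RZ₃ but not RZ₄, which determines the place of every closed orientable prime 3-manifold in the hierarchy. Finally, double coset separability is preserved by direct products with polycyclic groups.

## 1. Introduction

Property RZ₁ is subgroup separability, RZ₂ is double coset separability, and RZₙ₊₁ implies RZₙ. Let $\operatorname{rz}(G)\in\{0,1,2,\dots,\infty\}$ be the supremum of those $n$ for which $G$ has RZₙ. These properties govern extensions of partial automorphisms and finite approximations of group actions [HL, R, DM].

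Ribes and Zalesskii proved that free groups are product separable [RZ], and You extended this to $F\times\mathbb Z$ with $F$ free [Y]. Coulbois introduced the properties RZₙ and showed that they are preserved by free products [C]. Product separability is also known for subgroup separable locally quasiconvex hyperbolic groups [M1], and for limit groups and finitely generated Kleinian groups [MM].

Mineh [Mi] proved that a finitely generated subgroup separable central extension of a subgroup separable locally quasiconvex hyperbolic group is product separable. He also showed, with no geometric hypothesis, that RZ₂ passes to subgroup separable central extensions with finitely generated kernel.

Two steps of the hierarchy were known to be strict. The integral Heisenberg group has $\operatorname{rz}=2$, by Lennox and Wilson [LW], and Minasyan constructed a group with $\operatorname{rz}=1$ [M2]. To my knowledge, no group was known to have RZ₃ without being product separable, and it was not known whether product separability passes from $Q$ to $Q\times\mathbb Z$. Our main theorem settles both matters at every level.

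**Theorem A.** *For every $n\ge2$ there is a finitely generated centre-by-metabelian group $Q$ with*
$$\operatorname{rz}(Q)=\infty,\qquad \operatorname{rz}(Q\times\mathbb Z)=n.$$
*Together with [M2], this shows that RZₙ does not imply RZₙ₊₁ for any $n\geq 1$.*

The range $n\ge2$ is optimal, by Mineh's theorem on RZ₂. The next result shows that local quasiconvexity cannot be dropped from his main theorem, even for the trivial extension.

**Theorem B.** *There is a closed hyperbolic 3-manifold $M$ with $\operatorname{rz}(\pi_1M)=\infty$ and $\operatorname{rz}(\pi_1M\times\mathbb Z)=2$.*

**Theorem C.** *Let $M$ be a closed orientable prime 3-manifold. Then*
$$\operatorname{rz}(\pi_1M)=\begin{cases}0&\text{if $M$ is not geometric,}\\ 2&\text{if $M$ has Nil geometry,}\\ 3&\text{if $M$ has Sol geometry,}\\ \infty&\text{if $M$ has one of the other six geometries.}\end{cases}$$

The new case in Theorem C is Sol. It separates RZ₃ from RZ₄ by a finitely presented group. I do not know whether finitely presented groups realise the higher finite levels.

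The last result confirms an expectation stated in [Mi], where the nilpotent case is treated.

**Theorem D.** *If $G$ has RZ₂ and $P$ is virtually polycyclic, then $G\times P$ has RZ₂.*

To prove Theorem A we take a central extension $E$ of a lamplighter group, modelled on P. Hall's groups with large centre [H]. Section 3 describes how products of subgroups of $E\times\mathbb Z$ meet the centre of $E$. Section 4 exhibits a central subset $T$ that is cut out by $n+1$ subgroups, but cannot be imitated by $n$ subgroups or without the factor $\mathbb Z$. A diagonal construction then gives a central quotient in which $T$ accumulates at the identity while all the required products are closed.

## 2. Conventions

An *$r$-product* in $G$ is a set $g_0H_1g_1\cdots H_rg_r$, where $g_i\in G$ and the *factors* $H_i$ are finitely generated subgroups. A *product* is an $r$-product for some $r$. We use three standard facts.

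* $G$ has RZᵣ if and only if every $r$-product whose closure contains $1$ itself contains $1$.
* An $r$-product is a finite union of $r$-products whose factors are prescribed finite index subgroups of the $H_i$.
* RZᵣ passes to subgroups and to finite index overgroups.

The following observation underlies the approximation arguments in [Mi].

**Lemma 2.1.** *Let $P\lhd G$ be finitely generated. Suppose $G/P_0$ has RZᵣ for every characteristic finite index subgroup $P_0$ of $P$. If $1$ lies in the closure of an $r$-product $X\subseteq G$, then $1$ lies in the closure of $X\cap P$ in the profinite topology of $P$.*

*Proof.* The image of $X$ in $G/P_0$ is closed, so $X$ meets $P_0$. The subgroups $P_0$ form a neighbourhood basis of $1$ in $P$. ∎

## 3. Products in a centre-by-metabelian group

### The group

Fix $n\ge2$ and an odd prime $p$. Put
$$R=\mathbb F_p[t^{\pm1}],\quad K=\mathbb F_p(t),\quad V=K^n\oplus K^n,\quad P=R^n\oplus R^n,\quad C=R^n.$$
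"Subspace" means $\mathbb F_p$-subspace. Using coordinatewise multiplication in $K^n$, define
$$\omega\big((a,b),(a',b')\big)=ab'-a'b\in K^n,\qquad \tau(a,b)=(ta,t^{-1}b).$$
Then $\tau$ preserves $\omega$. Make $V\times K^n$ a group by
$$(v,c)(v',c')=(v+v',\,c+c'+\omega(v,v')).$$
It has exponent $p$, and the commutator of $(v,c)$ and $(v',c')$ is $(0,2\omega(v,v'))$. We write $v$ for $(v,0)$ and $c$ for $(0,c)$. Let $\tau$ act trivially on $K^n$, and set
$$\mathcal N=P\times C,\qquad E=\mathcal N\rtimes\langle\tau\rangle\ \le\ \widetilde E=(V\times K^n)\rtimes\langle\tau\rangle.$$

The group $E$ is generated by $\tau$ and the $2n$ basis vectors of $P$. The subgroup $C$ is central, and $\bar E=E/C=P\rtimes\langle\tau\rangle$ is metabelian. We write the extra direct factor $\mathbb Z$ as $\langle\zeta\rangle$. The *height* $h(g)$ of an element $g$ is its exponent of $\tau$.

Let $J_k=(t^k-1)C$ for $k\ge1$. Reduction modulo $t^k-1$ and $\tau^k$ gives a finite quotient of $E$, whose kernel $E_k$ satisfies $E_k\cap C=J_k$. These quotients show that $E$ is residually finite.

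Conversely, every finite index normal subgroup of $E$ contains some $J_k$. Indeed, it contains some $\tau^k$, hence all the commutators $2\omega((\tau^k-1)v,v')$ with $v,v'\in P$, and these span $J_k$. We call a subspace of $C$ *open* if it contains some $J_k$.

The *weight* of $c\in C$ is the total number of monomials in its coordinates. An infinite subspace has elements of arbitrarily large weight, because a $d$-dimensional subspace projects onto some set of $d$ coefficients.

### A normal form

**Lemma 3.1.** *Let $H\le E\times\langle\zeta\rangle$ be finitely generated, with $H\cap C$ finite. Then $H$ has a finite index subgroup of the form*
$$\langle\zeta^d\rangle\qquad\text{or}\qquad u\,L\langle\tau^m\zeta^k\rangle\,u^{-1}\times\langle\zeta^d\rangle.$$
*Here $d\ge0$, $m\ge1$, $k\in\mathbb Z$, $u\in V$, and $L\le P$ is a subspace with $\tau^mL=L$ and $\omega(L,L)=0$.*

*Proof.* If $h(H)=0$, then $H\cap\langle\zeta\rangle$ has finite index in $H$, since $\mathcal N$ is locally finite.

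Otherwise, use residual finiteness to assume $H\cap C=1$, and choose $g=(v,c)\tau^m\zeta^k\in H$ with $m>0$. The $p$th power of any element of height zero lies in $\langle\zeta\rangle$. Hence $(H\cap\mathcal N)\langle g\rangle\times(H\cap\langle\zeta\rangle)$ has finite index in $H$.

Choose $u\in V$ with $(1-\tau^m)u=v$. Then $u^{-1}gu=c'\tau^m\zeta^k$ for some $c'\in K^n$. After replacing $g$ by $g^p$ and renaming $m$ and $k$, we have $u^{-1}gu=\tau^m\zeta^k$.

The group $u^{-1}(H\cap\mathcal N)u$ meets $K^n$ trivially, so it is a graph $\{(v,\chi(v)):v\in L_0\}$ with $L_0\le P$. Taking commutators gives $\omega(L_0,L_0)=0$, so $\chi$ is additive. The graph is normalised by $\tau^m$, so $\chi\circ\tau^m=\chi$. Thus $\chi$ vanishes on $L=(\tau^m-1)L_0$. Finally, $L_0/L$ is finite because $L_0$ is a finitely generated $\mathbb F_p[\tau^{\pm m}]$-module. ∎

We may replace $(m,k)$ by any positive multiple. Consider an $r$-product whose factors all meet $C$ in finite subgroups. Choose a common $m$ for its factors, and put $\sigma=\tau^m$ and $\Lambda=\mathbb F_p[\sigma^{\pm1}]$. The product is then a finite union of cosets of subgroups $\langle\zeta^d\rangle$ and of *pieces*
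$$\gamma_0L_1\langle\sigma\zeta^{k_1}\rangle\gamma_1\cdots L_{s+1}\langle\sigma\zeta^{k_{s+1}}\rangle\gamma_{s+1}\langle\zeta^d\rangle,$$
where $0\le s\le r-1$ and $\gamma_i\in\widetilde E\times\langle\zeta\rangle$.

In a piece, move all powers of $\tau$ to the right, and let $x_i$ be the sum of the first $i$ exponents of $\sigma$. For an element of height zero, $x_{s+1}$ is determined. After replacing each $L_i$ by its image under a fixed power of $\tau$, the elements of height zero, if there are any, are exactly
$$v_0\cdot\ell_1\cdot(\sigma^{x_1}v_1)\cdot\ell_2\cdots(\sigma^{x_s}v_s)\cdot\ell_{s+1}\cdot v_{s+1}\cdot c_*\,\zeta^{\psi(x)+dj}.\tag{1}$$
Here $x\in\mathbb Z^s$, $\ell_i\in L_i$ and $j\in\mathbb Z$ vary. The vectors $v_i\in V$, the element $c_*\in K^n$ and the affine function $\psi:\mathbb Z^s\to\mathbb Z$ are fixed.

From now on set $x_0=x_{s+1}=0$. The $V$-coordinate of (1) is $\sum\ell_i+\sum\sigma^{x_i}v_i$. It can be made zero precisely when $x$ belongs to
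$$\Sigma=\Big\{x\in\mathbb Z^s:\ \sum_{i=0}^{s+1}\sigma^{x_i}v_i\in M\Big\},\qquad M=L_1+\dots+L_{s+1}.\tag{2}$$

With the central coordinates deleted, Lemma 3.1 and formulas (1) and (2) apply to every product in $\bar E\times\langle\zeta\rangle$.

### The equation in the metabelian quotient

A *cell* in $\mathbb Z^s$ is a set $a+ND$, where $a\in\mathbb Z^s$, $N\ge1$, and $D$ is a subgroup defined by some equations $x_i=x_j$ with $0\le i,j\le s$. A condition depending only on $x$ modulo a fixed positive integer cuts out a finite union of cells from any cell.

**Lemma 3.2.** *Let $B$ be a finitely generated $\Lambda$-module and $b_0,\dots,b_s\in B$. Consider the equation $\sum_{i=0}^s\sigma^{x_i}b_i=0$, where $x_0=0$.*

1. *Its solution set is a finite union of cells.*
2. *There is $N_0\geq1$ such that, for all large multiples $N$ of $N_0$, every solution modulo $(\sigma^N-1)B$ is congruent modulo $N$ to an exact solution.*

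*Proof.* Write $B$ as the direct sum of a finite module and a free module. Choose $N_0$ such that $\sigma^{N_0}$ acts trivially on the finite summand. Choose $\delta$ such that all exponents in the free parts of the $b_i$ lie in $[-\delta,\delta]$.

(1) Given a solution $x$, join $i$ to $j$ when $|x_i-x_j|\le2\delta$, and call the connected components clusters. Different clusters contribute disjoint sets of exponents, so the free parts sum to zero within each cluster. We may therefore translate the clusters not containing $0$ independently by multiples of $N_0$. This gives a cell of solutions through $x$. That cell contains a point with all coordinates bounded by $N_0+2\delta s$, so only finitely many cells arise.

(2) Let $N>(s+1)(2\delta+1)$ be a multiple of $N_0$. Some residue class modulo $N$ misses all the intervals $[x_i-\delta,x_i+\delta]$. Change $x_1,\dots,x_s$ by multiples of $N$ so that all $s+1$ intervals lie between the same two consecutive members of this class.

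The free part of the sum is now divisible by $\sigma^N-1$, and its exponents differ by less than $N$. It is therefore zero. The finite part is zero because $\sigma^N-1$ annihilates the finite summand. ∎

The lemma applies to (2), with $B=(P+\sum\Lambda v_i)/M$.

**Proposition 3.3.** *For every open subspace $U\le C$, the group $(E/U)\times\langle\zeta\rangle$ is product separable.*

*Proof.* If $J_k\le U$, the image of $E_k$ has finite index in $E/U$ and embeds in $\bar E$. So it suffices to treat $\bar E\times\langle\zeta\rangle$. Cosets of $\langle\zeta^d\rangle$ are closed there. Let $X$ be a piece whose closure contains $1$; we show that $1\in X$.

Consider the finite index normal subgroups
$$\Gamma_N=\big((\sigma^N-1)P\rtimes\langle\sigma^N\rangle\big)\times\langle\zeta^N\rangle.$$
The piece $X$ meets $\Gamma_{pN}$, in an element whose height is divisible by $mpN$. One of its factors contains an element $y\in P\sigma\langle\zeta\rangle$. We have $y^N\in P\Gamma_N$, so $y^{pN}\in\Gamma_N$. Inserting a suitable power of $y^{pN}$ gives an element of $X\cap\Gamma_N$ of height zero.

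By (1), its parameter $x$ solves (2) modulo $(\sigma^N-1)B$, and $\psi(x)\in d\mathbb Z+N\mathbb Z$. By Lemma 3.2(2), it follows that $0$ lies in the closure of $\psi(\Sigma)+d\mathbb Z$ in $\mathbb Z$. By Lemma 3.2(1), this set is a finite union of cosets of subgroups, so it is closed. Hence it contains $0$, and $1\in X$. ∎

### Central subsets of bounded weight

An *exponential function* is a map $\mathbb Z^s\to K^n$ of the form
$$f(x)=\sum_{i,j=0}^sc_{ij}\,t^{m(x_i-x_j)},\qquad c_{ij}\in K^n,\quad m\ge1,\quad x_0=0.$$

**Proposition 3.4.** *Let $X$ be an $r$-product in $E\times\langle\zeta\rangle$ and let $U\le C$ be open. Suppose the elements of $X\cap U$ have bounded weight. Then $X\cap U$ is a finite union of sets $f(\Omega)$, where $f$ is an exponential function and either*

*(a) $\Omega$ is a cell, or*

*(b) $\Omega$ lies in a rational affine subspace of dimension at most $r-2$.*

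*If $X$ is a product in $E$, only type (a) is needed.*

*Proof.* If a factor $H_i$ meets $C$ in an infinite subgroup, then $X\cap U$ is invariant under the infinite subspace $H_i\cap U$. Bounded weight then forces $X\cap U=\varnothing$. A coset of $\langle\zeta^d\rangle$ meets $C$ in at most one point. So we may assume that $X$ is a single piece, with elements of height zero given by (1).

*Step 1: parametrising the central elements.* Let $\pi:\bigoplus L_i\to M$ be the sum map. Since $M\le P$ is free over the principal ideal domain $\Lambda$, the map $\pi$ has a $\Lambda$-linear section $\theta$. Extend $\theta$ to an $\mathbb F_p(\sigma)$-linear map $V\to V^{s+1}$, and set
$$\ell(x)=-\sum_{i=0}^{s+1}\sigma^{x_i}\theta(v_i).$$
The elements of $X\cap C$ arise from $x\in\Sigma$ with $\psi(x)\in d\mathbb Z$, and $\ell\in\ell(x)+\ker\pi$. The element obtained is
$$\Phi(x,\ell)=c_*+\sum_{a<b}\omega(z_a,z_b),\qquad (z_a)=(v_0,\ell_1,\sigma^{x_1}v_1,\dots,\ell_{s+1},v_{s+1}).$$

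*Step 2: eliminating the kernel.* Choose $k$ with $J_k\le U$, and $q\in R\setminus\{0\}$ with all $qv_i\in P$. The submodule
$$\mathcal K=\ker\pi\cap q(t^k-1)P^{s+1}$$
has finite index in $\ker\pi$. Fix parameters $(x,\ell)$ as in Step 1 with $\Phi(x,\ell)\in U$, and let $\kappa\in\mathcal K$. By bilinearity, there are $\alpha,\beta,\gamma\in J_k$ such that, for every Laurent polynomial $g$ over $\mathbb F_p$,
$$\Phi(x,\ell+g(\sigma)\kappa)=\Phi(x,\ell)+g(t^m)\alpha+g(t^{-m})\beta+g(t^m)g(t^{-m})\gamma.$$
All these elements lie in $X\cap U$.

Take $g(\sigma)=\sum_{a=1}^b\sigma^{3^aN}$ with $b\ge2$ and $N$ large. The integers $0$, $\pm3^a$ and $3^a-3^{a'}$ for $a\ne a'$ are pairwise distinct. So the right-hand side has weight at least $b$ unless $\alpha=\beta=\gamma=0$. Since $b$ is arbitrary, we conclude that $\Phi(x,\ell+\kappa)=\Phi(x,\ell)$.

Let $\kappa_\nu$ run through a finite transversal of $\mathcal K$ in $\ker\pi$, and put $f_\nu(x)=\Phi(x,\ell(x)+\kappa_\nu)$. Then
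$$X\cap U=\bigcup_\nu\{f_\nu(x):x\in\Sigma,\ f_\nu(x)\in U,\ \psi(x)\in d\mathbb Z\}.$$
Each $f_\nu$ is an exponential function, because
$$\omega\big(\sigma^x(a,b),\sigma^y(a',b')\big)=t^{m(x-y)}ab'-t^{m(y-x)}a'b.$$

*Step 3: the parameter sets.* Let $q'$ be a common denominator of the coefficients of $f_\nu$. Choose $N\geq1$ with $t^N=1$ in the finite ring $R/q'(t^k-1)R$. If $x\equiv x'\pmod N$, then $f_\nu(x)-f_\nu(x')\in J_k$. By Lemma 3.2(1), the set $\{x\in\Sigma:f_\nu(x)\in U\}$ is therefore a finite union of cells.

If $d\ne0$ or $\psi$ is constant, the condition $\psi(x)\in d\mathbb Z$ is also periodic, and we obtain type (a). This includes all products in $E$, for which $\psi=0$. Otherwise the condition confines $x$ to an affine hyperplane of $\mathbb Q^s$, of dimension $s-1\le r-2$. ∎

## 4. Proof of Theorem A

### The distinguished product

For $e\in\mathbb Z^{n-1}$, put
$$T(e)=(t^{e_1},\dots,t^{e_{n-1}},t^{2e_1})\in C,\qquad T=\{T(e):e\in\mathbb Z^{n-1}\}.$$

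**Lemma 4.1.** *There is an $(n+1)$-product $X_*$ in $E\times\langle\zeta\rangle$ with $X_*\cap C=T$.*

*Proof.* Let $E^{(1)}$ be defined like $E$, with $1$ in place of $n$. Then $E$ is the group of $n$-tuples of elements of $E^{(1)}$ having equal heights. In $E^{(1)}$ consider the subgroups
$$A=(R\oplus0)\langle\tau\rangle,\qquad B=(0\oplus R)\langle\tau\rangle,\qquad S=w\langle\tau\rangle w^{-1},$$
where $w$ is the vector $(\tfrac12,1)$.

Take a product of height zero in $ASB\langle\tau\rangle$ whose $S$-term has height $e$. After conjugation by a power of $\tau$, it is the product of four vectors
$$z_1=(a,0),\quad z_2=(\tfrac12,1),\quad z_3=-(\tfrac12t^e,t^{-e}),\quad z_4=(0,b).$$
It is central exactly when $a=\frac12(t^e-1)$ and $b=t^{-e}-1$. Its value is then
$$\omega(z_1,z_2)+\omega(z_1+z_2,z_3)=t^e-1.\tag{3}$$

Define subgroups $H_0,\dots,H_n\le E$ as follows, with subgroup indices read modulo $n+1$. A tuple belongs to $H_j$ if, for each $1\le i\le n$, its $i$th entry lies in
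$$A\ \text{ if }j=i-1,\qquad S\ \text{ if }j=i,\qquad B\ \text{ if }j=i+1,\qquad\langle\tau\rangle\ \text{ otherwise}.$$
The cases are distinct because $n\ge2$. Each $H_j$ is generated by one element of height one and at most two basis vectors.

Let $g_j\in H_j$ have height $e_j$, and suppose $g_0\cdots g_n\in C$. A central product is unchanged by cyclic permutation of its terms. So (3), applied in each entry, gives
$$g_0\cdots g_n=(t^{e_1}-1,\dots,t^{e_n}-1).$$
Every $(e_1,\dots,e_n)\in\mathbb Z^n$ occurs: take $e_0=-e_1-\dots-e_n$ and choose $a,b$ separately in each entry.

Now replace $H_1$ by $\{g\zeta^{2h(g)}:g\in H_1\}$ and $H_n$ by $\{g\zeta^{-h(g)}:g\in H_n\}$. Membership in $C$ then imposes the single extra equation $e_n=2e_1$. Let $X_*$ be the translate of the resulting product by $(1,\dots,1)\in C$. ∎

### The diagonal construction

A *condition* is a pair $(W,U)$ of subspaces $W\le U\le C$, with $W$ finite and $U$ open, such that
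$$T\cap W=\varnothing,\qquad T\cap U\ne\varnothing.$$
For example, $(0,C)$ is a condition. A condition $(W',U')$ *extends* $(W,U)$ if $W\le W'$ and $U'\le U$.

Put $T_W=\mathbb F_p^\times T+W$. The elements of this set have bounded weight. Directly from the definitions,
$$v\in U\setminus T_W\quad\Longrightarrow\quad(W+\mathbb F_pv,\ U)\text{ is a condition}.\tag{4}$$

**Lemma 4.2.** *For each $k\geq1$, every condition has an extension $(W',U')$ such that $T$ meets $W'+J_k$.*

*Proof.* Choose $T(e)\in U$. The coset $T(e)+(J_k\cap U)$ has elements of unbounded weight, so it contains some $v\notin T_W$. Apply (4). ∎

**Lemma 4.3.** *Let $X$ be an $n$-product in $E\times\langle\zeta\rangle$, or a product of any length in $E$. Every condition $(W,U)$ has an extension $(W',U')$ such that $X\cap W'\ne\varnothing$ or $X\cap U'=\varnothing$.*

*Proof.* If $X\cap U\not\subseteq T_W$, apply (4). So assume $X\cap U\subseteq T_W$, and let
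$$Y=\{e\in\mathbb Z^{n-1}:\ \mathbb F_p^\times T(e)+W\text{ meets }X\cap U\}.$$

**Claim.** *$Y$ lies in a finite union of rational affine hyperplanes of $\mathbb Q^{n-1}$.* (For $n=2$, these are points.)

Proposition 3.4 applies, so we may treat one set $f(\Omega)\subseteq X\cap U$ at a time. Call two integers *near* if their difference is bounded by a suitable constant depending only on $f$ and $W$. Suppose
$$f(x)=aT(e)+w,\qquad a\in\mathbb F_p^\times,\quad w\in W.\tag{5}$$
Multiply by a common denominator $q$ of the coefficients of $f$ and compare exponents. This shows:

$(*)$ Each of $e_1,\dots,e_{n-1},2e_1$ is near some $m(x_i-x_j)$, where $i=j$ is allowed.

In type (b), $X$ is an $n$-product, and $\Omega$ lies in an affine subspace of dimension at most $n-2$. By $(*)$, the vector $e$ lies in one of finitely many affine images of that subspace. Each image lies in a hyperplane of $\mathbb Q^{n-1}$.

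In type (a), parametrise the cell and merge equal variables. We may then assume $\Omega=\mathbb Z^s$ and
$$f(x)=c+\sum_{i\ne j}c_{ij}t^{m(x_i-x_j)}.$$
Suppose the first coordinate of some $c_{ij}$ with $i\neq j$ is nonzero. The linear forms $0$, $x_k-x_l$ for $k\ne l$, and $2(x_i-x_j)$ are pairwise distinct. Choose $x$ at which their values are very far apart.

Since $f(x)\in T_W$, equation (5) holds for some $a,e,w$. The first coordinate of $qf(x)$ has an exponent near $m(x_i-x_j)$, and this exponent cannot come from $qw$. So $e_1$ is near $m(x_i-x_j)$. Then $2e_1$ violates $(*)$.

The first coordinate of $f$ is therefore constant, and (5) allows only finitely many values of $e_1$. This proves the claim.

Let $\mathcal E$ be the finite set of exponents occurring in elements of $W$. Choose $k$ with $J_k\le U$. The set $\{e:T(e)\in U\}$ contains a coset of $k\mathbb Z^{n-1}$. It therefore contains a point $e$ outside the hyperplanes of the claim and with no $e_i\in\mathcal E$.

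Choose a multiple $N$ of $k$ so large that
$$e\notin Y+N\mathbb Z^{n-1},\qquad N>3|j|\quad\text{for all }j\in\mathcal E\cup\{e_1,\dots,e_{n-1}\}.$$
The first requirement can be met because $e$ fails an integral equation of each hyperplane. Put
$$U'=W+\mathbb F_pT(e)+J_N.$$
Then $(W,U')$ is a condition extending $(W,U)$.

Suppose $X$ meets $U'$. Then there are $e'\in Y$, $b\in\mathbb F_p$ and $w\in W$ with
$$T(e')\equiv bT(e)+w\pmod{J_N}.$$
If $b\ne0$, then $w$ cannot cancel the monomial $t^{e_i}$ in the $i$th coordinate, for any $i\le n-1$. Hence $e'\equiv e\pmod N$, contrary to the choice of $N$.

If $b=0$, then $w=(t^{j_1},\dots,t^{j_n})$ with $j_i\in\mathcal E$ and $j_n\equiv2j_1\pmod N$, since distinct elements of $\mathcal E$ are distinct modulo $N$. The size of $N$ forces $j_n=2j_1$. Thus $w\in T\cap W$, which is impossible. So $X\cap U'=\varnothing$. ∎

**Proof of Theorem A.** There are countably many integers $k$ in Lemma 4.2 and countably many products $X$ in Lemma 4.3. Starting from $(0,C)$, treat them one at a time. This gives a sequence of conditions $(W_i,U_i)$, each extending the previous one. Put
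$$W_\infty=\bigcup_iW_i,\qquad Q=E/W_\infty.$$
Then $Q$ is finitely generated and centre-by-metabelian. Also $W_\infty\le U_i$ for all $i$, and $T\cap W_\infty=\varnothing$.

Consider an $n$-product in $Q\times\langle\zeta\rangle$, or any product in $Q$, that does not contain $1$. Lift it to a product $X$ of the kind considered in Lemma 4.3. Since $X\cap W_\infty=\varnothing$, we have $X\cap U_i=\varnothing$ for some $i$. Its image in the further quotient $(E/U_i)\times\langle\zeta\rangle$ omits $1$, and is closed by Proposition 3.3. So $1$ is not in the closure of the original product. Thus $Q$ is product separable and $Q\times\mathbb Z$ has RZₙ.

The image of $X_*$ in $Q\times\langle\zeta\rangle$ omits $1$, because $T\cap W_\infty=\varnothing$. However, the preimage of any finite index normal subgroup of $Q\times\langle\zeta\rangle$ contains $W_\infty+J_k$ for some $k$. By construction, it meets $T\subseteq X_*$. Hence the image of $X_*$ is not closed, and RZₙ₊₁ fails. ∎

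## 5. Proof of Theorem B

Let
$$A=\begin{pmatrix}5&2\\2&1\end{pmatrix},$$
and let $u_k$ be the upper right entry of $A^k$. Then $u_0=0$, $u_{-k}=-u_k$, and $u_k\ge2$ for $k\ge1$. So the set $Z=\{k+u_k:k\in\mathbb Z\}$ does not contain $1$.

**Lemma 5.1.** *For every $m\ge1$, some element of $Z$ is congruent to $1$ modulo $m$.*

*Proof.* We adapt the familiar induction showing that $2^k+k$ takes all residues. The case $m=1$ is trivial. Let $m>1$, and let $o$ be the order of $A$ modulo $m$.

Since $A\equiv I\pmod2$, its order modulo $2^a$ divides $2^{a-1}$. Its characteristic polynomial has discriminant $32$, so for an odd prime $\ell$ its order modulo $\ell^a$ divides $\ell^{a-1}(\ell^2-1)$. For odd $\ell$, all prime factors of $\ell^2-1$ are smaller than $\ell$. Considering the largest prime factor of $m$, we see that $d=\gcd(m,o)<m$.

By induction there is $k$ with $k+u_k\equiv1\pmod d$. Replacing $k$ by $k+jo$ adds $jo$ to $k+u_k$ modulo $m$. A suitable $j$ gives the residue $1$. ∎

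Every integral symplectic matrix is induced by a pseudo-Anosov map of a closed surface of the corresponding genus $g\ge2$ [P]. Choose such a map in genus two inducing $A\oplus I$. Its mapping torus $M$ is hyperbolic [T], so $Q=\pi_1M$ is product separable [MM]. The group $Q\times\mathbb Z$ has RZ₂, by [Mi] or Theorem D.

Write $Q=\Pi\rtimes\langle s\rangle$, with $\Pi$ the surface group and $g\mapsto s^{-1}gs$ inducing $A\oplus I$ on homology. There are $g\in\Pi$ and a homomorphism $\varphi:\Pi\to\mathbb Z$ such that $\varphi(s^{-k}gs^k)=u_k$ for all $k$. Consider the 3-product
$$X=\langle(s,1)\rangle\cdot\{(y,\varphi(y)):y\in\Pi\}\cdot\langle(s,0)\rangle.$$
The equation $s^kys^l=g$ is equivalent to $l=-k$ and $y=s^{-k}gs^k$. Thus $X\cap(\{g\}\times\mathbb Z)=\{g\}\times Z$. So $(g,1)\notin X$, whereas $(g,1)$ lies in the closure of $X$ by Lemma 5.1. ∎

## 6. Proof of Theorem C

The non-geometric case is Sun's theorem that these groups are not subgroup separable [S]. A Nil-manifold group is virtually polycyclic and contains the integral Heisenberg group, so it has $\operatorname{rz}=2$ by [LW]. Product separability follows from [MM] for $\mathbb H^3$, and from [Mi] for $\mathbb H^2\times\mathbb R$ and $\widetilde{\mathrm{SL}}_2$. The geometries $S^3$, $S^2\times\mathbb R$ and $\mathbb E^3$ give virtually abelian groups.

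It remains to treat Sol. After passing to a finite index subgroup, the group is
$$G=P\rtimes\langle\tau\rangle,\qquad P=\mathbb Z[\lambda].$$
Here $\lambda>1$ is a unit of norm one in a real quadratic field $F$, and $\tau$ acts by multiplication by $\lambda$. We regard $G$ as a group of affine maps of $F$.

### Failure of RZ₄

Let $L=\mathbb Z\cdot1\le P$, and put $X=\langle\tau^5\rangle\tau^2L\tau^{-2}\langle\tau^5\rangle L$. Then
$$X\cap P=\bigcup_{x\equiv2\ (5)}(\mathbb Z\lambda^x+\mathbb Z)=\bigcup_{x\equiv2\ (5)}(\mathbb ZU_x\lambda+\mathbb Z),\qquad U_x=\frac{\lambda^x-\lambda^{-x}}{\lambda-\lambda^{-1}}\in\mathbb Z.$$
Since $|U_x|\ge3$ for $|x|\ge2$, the element $\lambda\in P$ is not in $X$.

A prime $\ell$ divides $U_x$ exactly when $\lambda^x$ is a scalar in $P/\ell P$. These $x$ form a subgroup $r_\ell\mathbb Z$, with $r_\ell>1$ because $U_1=1$. Given $m$, choose $x\equiv2\pmod5$ coprime to $r_\ell$ for every prime $\ell\mid m$. Then $U_x$ is invertible modulo $m$, so $\lambda\in(X\cap P)+mP$. Hence $X$ is not closed.

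### Proof of RZ₃

We use the rank one case of Skolem's conjecture, proved by Bartolome, Bilu and Luca [BBL], in the following form.

> Let $\mathcal O$ be the ring of integers of a number field. Let $a_i\in\mathcal O$ be nonzero, and let $\alpha_i\in\mathcal O^\times$ generate a group of rank one. If $\sum_i a_i\alpha_i^x=0$ has a solution $x\in\mathbb Z$ modulo every nonzero ideal, then it has an exact solution $x\in\mathbb Z$.

Let $\mu$ be a positive power of $\lambda$. For $\xi\in\widehat{\mathbb Z}$, the power $\mu^\xi$ is defined in $\widehat P\subseteq F\otimes\widehat{\mathbb Z}$. Galois conjugation, written with a bar, sends it to $\mu^{-\xi}$.

**Lemma 6.1.** *If $f$ is a nonzero polynomial over $F$ and $f(\mu^\xi)=0$, then $\xi\in\mathbb Z$.*

*Proof.* Clear denominators. For $k\ge1$, choose an integer $x_k\equiv\xi\pmod k$. The power sum $j\mapsto f(\mu^{x_k+kj})$ has a zero modulo every nonzero ideal, so it has an integer zero by [BBL]. Thus $\xi$ lies in the closure of the finite set $\{x\in\mathbb Z:f(\mu^x)=0\}$. ∎

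Let $X$ be a 3-product in $G$ whose closure contains the identity. We show that $X$ contains the identity.

No nontrivial power of $\lambda$ preserves a rational line in $F$. Hence every subgroup of $G$ is cyclic or contains some $mP$ with $m\geq1$. If a factor of $X$ contains $mP$, then $X$ is the preimage of a product in the virtually cyclic group $G/mP$, and so is closed.

We may therefore assume that all three factors are cyclic. Those not contained in $P$ consist of dilations about points of $F$. After passing to finite index subgroups, we may assume that their generators have a common multiplier $\mu$. By Lemma 2.1, the closure of $X\cap P$ in $P$ contains $0$.

**At most one dilation factor.** The exponent of that factor is fixed on $X\cap P$. So $X\cap P$ is a coset of a subgroup of $P$, and is closed.

**Two dilation factors.** Cyclically permuting the product affects neither the hypothesis nor the conclusion, so put the translation factor last. Then
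$$X\cap P=\{a+b\mu^x+yv:x,y\in\mathbb Z\}$$
for some $a,b\in F$ and $v\in P$. If $b=0$, this set is closed. Otherwise compactness gives $\xi,\eta\in\widehat{\mathbb Z}$ with $a+b\mu^\xi+\eta v=0$.

Choose $\beta\in F^\times$ with $\operatorname{Tr}(\beta v)=0$. Then
$$\operatorname{Tr}(\beta a)+\beta b\,\mu^\xi+\overline{\beta b}\,\mu^{-\xi}=0,$$
so $\xi\in\mathbb Z$ by Lemma 6.1. It follows that $a+b\mu^\xi\in P\cap\widehat{\mathbb Z}v=\mathbb Zv$. Hence $0\in X\cap P$.

**Three dilation factors.** Now
$$X\cap P=\{a+b\mu^x+c\mu^y:x,y\in\mathbb Z\}$$
for some $a,b,c\in F$, and $a+b\mu^\xi+c\mu^\eta=0$ for some $\xi,\eta\in\widehat{\mathbb Z}$.

If one of $a,b,c$ vanishes, this reduces to a linear equation in one of $\mu^\xi$, $\mu^\eta$, $\mu^{\xi-\eta}$. Either that equation is trivial or Lemma 6.1 applies. In both cases there is an integer solution.

If $abc\ne0$, taking norms gives
$$c\bar c=a\bar a+b\bar b+\bar ab\,\mu^\xi+a\bar b\,\mu^{-\xi}.$$
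Lemma 6.1 gives $\xi\in\mathbb Z$, and a second application gives $\eta\in\mathbb Z$. Again $0\in X\cap P$. ∎

## 7. Proof of Theorem D

Let $X$ be a 2-product in $G\times P$ whose closure contains $1$. It is a double coset of two finitely generated subgroups $H$ and $K$. For every characteristic finite index subgroup $P_0\le P$, the group $G\times(P/P_0)$ has RZ₂. By Lemma 2.1, the closure of $X\cap P$ in $P$ contains $1$.

Choose $y_0\in X\cap P$, so that $X=Hy_0K$. Using subscripts for the two coordinates, define a subgroup of $P\times P$ by
$$D=\{(h_P,k_P):h\in H,\ k\in K,\ h_G=k_G\}.$$
Let $\Delta$ be the diagonal of $P\times P$. Then
$$X\cap P=\{ay_0b^{-1}:(a,b)\in D\}=\{y\in P:(y,1)\in D\,(y_0,1)\,\Delta\}.$$
Double cosets in the virtually polycyclic group $P\times P$ are closed [LW]. So $X\cap P$ is closed in $P$, and $1\in X$. ∎
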